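\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caV}{{\mathcal V}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dive}{{\rm div}\,}

\title{One Multipole Wave Determines Both the Sound Speed and the Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A wave starts from rest in an unknown smooth medium in $\R^n$, $n\ge2$.
We prove that if outside a ball it is a function of $(t,|x|)$ times a
function of the direction, then the sound speed is radial and the exterior
wave determines both the speed and the source. Consequently, a radial speed
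together with a radial or single multipole source is determined by one
thermoacoustic measurement among \emph{all} smooth speeds and \emph{all}
sources. No nontrapping, convexity, monotonicity or analyticity is assumed.
The same holds for a potential in place of the speed. We construct an
invisible asymmetric medium which shows that the conclusion fails when the
two coefficients vary together.
\end{abstract}

\maketitle

\noindent Key words: wave equation, thermoacoustic tomography, single
measurement, spherical symmetry, boundary control

\smallskip
\noindent MSC2020: Primary 35R30, Secondary 35L05, 35N25, 35P25

\section{Introduction.}

We study what a single wave, observed from outside, reveals about the medium
in which it was produced. A {\it medium} is a pair of smooth real functions
$(c,q)$ on $\R^n$, $n\ge2$, such that $c>0$ and both $c-1$ and $q$ have compact
support. The wave with {\it source} $f$, a real distribution of compact
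support, is the solution of
\begin{equation}\label{eq:wave}
\partial_t^2u+Lu=0,\qquad u|_{t=0}=f,\quad \partial_tu|_{t=0}=0,
\qquad L:=c^2(-\Delta+q).
\end{equation}
The medium is of {\it speed type} if $q\equiv0$ and of {\it potential type}
if $c\equiv1$. In thermoacoustic tomography the medium is of speed type and
$u$ is recorded on a surface which surrounds the supports. It is a well known
open problem whether this record determines both $c$ and $f$
(see \cite{KK}, \cite{SU3}).

The simplest example already raises the question. For $n=3$, $c\equiv1$,
$q\equiv0$ and a radial source one has
$$
u(t,x)\ =\ \frac{h(|x|-t)+h(|x|+t)}{|x|}
$$
with $h$ odd. Can some other speed, with some other source, produce exactly
this wave outside a ball? If the competitor is assumed to be radial, the
question is one dimensional. The difficulty is that the competitor may have no
symmetry and may have caustics and trapped rays, while the source may be
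smooth, so that there are no singularities to follow.

Stefanov and Uhlmann recover $f$ when $c$ is known \cite{SU1}, and $c$ when $f$
is known under convexity and nondegeneracy conditions \cite{SU2}. In \cite{SU3}
they show that the linearized joint problem is unstable. The closest result to
ours is due to Finch and Hickmann \cite{FH}. In odd dimensions they prove joint
uniqueness for arbitrary sources, provided that {\it both} speeds are radial
and nontrapping. The joint uniqueness theorems in \cite{LU}, \cite{KM},
\cite{KU}, \cite{KL}, \cite{Mo} likewise restrict the competing pair or its
relation to the given one. For a potential excited by a known point source,
Rakesh and Sacks \cite{RS} prove uniqueness under a bound on the angular
derivatives of the difference of the potentials.

We settle the case in which {\it one} of the two configurations is spherically
symmetric, with no restriction on the other. More generally, call $u$ a
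{\it pure multipole} if for some $R_1$
\begin{equation}\label{eq:pure}
u(t,x)\ =\ U(t,|x|)\ Y(x/|x|)\qquad {\rm on}\quad \R\times\{|x|>R_1\},
\end{equation}
where $U$ is a distribution and $Y\in C^\infty(\Sph)$ is real and not
identically zero. Theorem \ref{thm:main} asserts that a medium of either type
which emits a nonzero pure multipole is radial, and that the exterior wave
determines the source and, among media of that type, the medium.

In Section 2 we analyze media whose Dirichlet-to-Neumann maps at all
frequencies have a common eigenfunction $Y$. We use Tataru's unique
continuation theorem \cite{T}, and Belishev's idea \cite{B} of cutting off
solutions by projecting them onto waves generated from the boundary. In
Section 3 we deduce that a medium of either type with this property is radial.
For constant $Y$ the property is related to the constant flow property of the
heat equation. Symmetry theorems of that kind were proved by Savo \cite{Sav}
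for analytic manifolds, and by Sakaguchi \cite{Sak} for two-phase conductors
with a stationary isothermic surface. Here the coefficients are only smooth and
$Y$ may change sign. Section 4 contains the uniqueness theorem. In Section 5 we
show that one cannot let $c$ and $q$ vary together.

Our method uses \eqref{eq:pure} in an essential way. It does not settle the
joint uniqueness problem for general speeds and sources.

\section{Boundary waves with a fixed angular profile.}

In this section the medium is arbitrary. Choose an open ball $B=\{|x|<R\}$
containing the supports of $c-1$ and $q$. Functions on $\partial B$ are regarded
as functions of $\omega=x/|x|$, and $r:=|x|$. Denote by $\caH$ the real Hilbert
space $L^2(B,c^{-2}dx)$ and by $\langle\cdot,\cdot\rangle$ its scalar product.
Green's formula reads
\begin{equation}\label{eq:green}
\langle Lv,w\rangle-\langle v,Lw\rangle
\ =\ \int_{\partial B}\big(v\,\partial_rw-w\,\partial_rv\big)\,dS .
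\end{equation}
The Dirichlet realization $L_B$ of $L$ is selfadjoint in $\caH$. It has discrete
spectrum with lowest eigenvalue $\lambda_1$.

For $z\in\C\setminus\sigma(L_B)$ and $Z\in C^\infty(\partial B)$ define $p^Z_z$ and
the Dirichlet-to-Neumann map $N(z)$ by
$$
(L-z)p_z^Z=0\ \ {\rm in}\ B,\qquad p^Z_z|_{\partial B}=Z,\qquad
N(z)Z:=\partial_rp_z^Z|_{\partial B}.
$$
For real $z$ the operator $N(z)$ is real, and it is symmetric by
\eqref{eq:green}. Fix a real $z_0<\lambda_1$ and write $p^Z:=p^Z_{z_0}$ and
$G:=(L_B-z_0)^{-1}$. Then
\begin{equation}\label{eq:pz}
p^Z_z\ =\ p^Z+(z-z_0)(L_B-z)^{-1}p^Z ,
\end{equation}
so $N(z)Z$ is holomorphic in $z$.

Assume for the rest of the section that there is a real
$Y\in C^\infty(\partial B)$ with
\begin{equation}\label{eq:eig}
N(z)Y=m(z)\,Y\quad{\rm for\ all}\ z\notin\sigma(L_B),
\qquad \int_{\partial B}Y^2\,dS=1 .
\end{equation}
Put $p:=p^Y$. By unique continuation for second order elliptic equations, $p$
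vanishes on no open subset of $B$. Denote by $\caV$ the closure in $\caH$ of the
set of all $\Psi(L_B)p$ with $\Psi$ real and bounded on $\sigma(L_B)$. Both
$\caV$ and $\caV^\perp$ are invariant under these operators $\Psi(L_B)$. Let $\mu$
be the spectral measure of $p$, so that $\|\Psi(L_B)p\|^2=\int\Psi^2\,d\mu$.

\begin{lemma}\label{lem:orth}
The measure $\mu$ is determined by $m$ and $z_0$. If $Z$ is real and
$\int_{\partial B}YZ\,dS=0$, then $p^Z\in\caV^\perp$. For $\phi\in\caV$,
\begin{equation}\label{eq:flux}
\partial_rG\phi\ =\ -\langle\phi,p\rangle\,Y\qquad {\rm on}\ \ \partial B .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be real and let $z<\lambda_1$, $z\ne z_0$. Apply \eqref{eq:green} to
$p_z^Y$ and $p^Z$. Use \eqref{eq:pz}, \eqref{eq:eig} and the symmetry of $N(z_0)$
to find
$$
\langle p,p^Z\rangle+(z-z_0)\big\langle(L_B-z)^{-1}p,p^Z\big\rangle
\ =\ \frac{m(z_0)-m(z)}{z-z_0}\int_{\partial B}YZ\,dS .
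$$
The limit $z\to z_0$ gives the first term on the left, and the identity then
gives the second. A finite signed measure on $[\lambda_1,\infty)$ is determined
by its Stieltjes transform on $(-\infty,\lambda_1)$. The choice $Z=Y$ therefore
yields the first assertion. The choice $Z\perp Y$ yields
$\langle\Psi(L_B)p,p^Z\rangle=0$ for all $\Psi$, which is the second.

Next apply \eqref{eq:green} to $G\phi\in H^2\cap H^1_0(B)$ and $p^Z$. This gives
$$
\langle\phi,p^Z\rangle\ =\ -\int_{\partial B}Z\,\partial_rG\phi\ dS .
$$
The left side vanishes for $Z\perp Y$ and equals $\langle\phi,p\rangle$ for $Z=Y$,
whence \eqref{eq:flux}.
\end{proof}

Let $\tau(x)$ be the distance from $x\in\overline B$ to $\partial B$ in the metric
$c^{-2}dx^2$, and set
$$
T:=\max\tau,\qquad O_s:=\{x\in B:\tau(x)<s\},\qquad D_s:=\{x\in B:\tau(x)>s\}.
$$
The function $\tau$ is Lipschitz and $|\nabla\tau|=1/c$ almost everywhere. By the
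coarea formula, the preimage under $\tau$ of a null set is a null set. Each
$x\in B$ is the endpoint of a shortest geodesic
$\gamma:[0,\tau(x)]\to\overline B$ from the boundary, and along it
$\tau(\gamma(s))=s$. In particular, for $s>0$ the open set $O_s$ is connected,
since it contains a connected collar of $\partial B$ to which each of its points
is joined.

For $b\in C_0^\infty\big((0,s)\times\partial B\big)$ let $w^b$ solve
$$
(\partial_t^2+L)w^b=0\ \ {\rm in}\ (0,s)\times B,\qquad w^b=b\ \ {\rm on}\
(0,s)\times\partial B,
$$
with zero Cauchy data at $t=0$. We use the following consequence of finite speed
of propagation and of Tataru's theorem \cite{T} (see
\cite[Theorem 3.10]{KKL}).

\smallskip\noindent
{\bf Approximate controllability.} {\it For every $s>0$ the states $w^b(s,\cdot)$
vanish on $D_s$ and form a dense subspace of $L^2(O_s)$.}
\smallskip

\noindent
The statement in \cite{KKL} concerns a Laplace--Beltrami operator plus a
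potential. The operator $L$ is brought to this form, for the metric
$c^{-2}dx^2$, by conjugation with a power of $c$. By continuous dependence on
$b$, the density persists if $b$ is restricted to finite sums of products
$\psi(t)Z(\omega)$.

\begin{lemma}\label{lem:cut}
For every $s>0$, multiplication by $\one_{O_s}$ and multiplication by
$\one_{D_s}$ map $\caV$ to itself. The function
\begin{equation}\label{eq:A}
A(s)\ :=\ \int_{D_s}p^2\,c^{-2}\,dx
\end{equation}
is determined by $m$ and $z_0$.
\end{lemma}

\begin{proof}
Let $b=\psi(t)Z(\omega)$ with $\psi\in C_0^\infty((0,s))$. The function
$w^b-\psi p^Z$ vanishes on $\partial B$ and solves the wave equation with right
hand side $-(\psi''+z_0\psi)p^Z$. Duhamel's formula gives
$$
w^b(s)=\Psi_\psi(L_B)\,p^Z,\qquad
\Psi_\psi(\lambda):=-\int_0^s\frac{\sin\big((s-t)\sqrt\lambda\big)}{\sqrt\lambda}\,
\big(\psi''(t)+z_0\psi(t)\big)\,dt .
$$
This state lies in $\caV$ if $Z=Y$. By Lemma \ref{lem:orth} it lies in
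$\caV^\perp$ if $Z\perp Y$. The orthogonal projection $\Pi$ onto $\caV$ therefore
maps $w^{\psi Z}(s)$ to a multiple of $w^{\psi Y}(s)$, which again belongs to
$L^2(O_s)$. By density, $\Pi$ maps $L^2(O_s)$ into itself. Since $\Pi$ is
selfadjoint, it commutes with $\one_{O_s}$, and hence with
$\one_{D_s}=1-\one_{O_s}$. This proves the first assertion.

The argument also shows that the states $w^{\psi Y}(s)$ are dense in
$\caV\cap L^2(O_s)$. The point of this subspace nearest to $p$ is $\one_{O_s}p$.
Therefore
$$
A(s)\ =\ \inf_\psi\big\|p-w^{\psi Y}(s)\big\|^2\ =\ \inf_\psi\int(1-\Psi_\psi)^2\,d\mu ,
$$
and Lemma \ref{lem:orth} gives the second assertion.
\end{proof}

The next result produces a second solution, whose ratio with $p$ depends only on
the travel time. The level sets of $\tau$ are not assumed to be smooth.

\begin{theorem}\label{thm:ratio}
Assume \eqref{eq:eig}. There is a function $g$, smooth on $O_T\cup\partial B$,
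such that
\begin{equation}\label{eq:g}
(L-z_0)g=0\ \ {\rm in}\ O_T,\qquad g=0\ \ {\rm and}\ \ \partial_rg=-Y\ \ {\rm on}\ \partial B,
\end{equation}
and
\begin{equation}\label{eq:ratio}
g(x)\,p(y)\ =\ p(x)\,g(y)\qquad{\rm whenever}\quad\tau(x)=\tau(y)<T .
\end{equation}
\end{theorem}

\begin{proof}
Since $p$ vanishes on no open set, $A$ is positive and strictly decreasing on
$(0,T)$. For $0<s<T$ define
$$
v_s\ :=\ G(\one_{D_s}p).
$$
The function $\one_{D_s}p$ is bounded, so $v_s\in C^1(\overline B)$ by elliptic
regularity. By Lemma \ref{lem:cut} and \eqref{eq:flux}, $v_s/A(s)$ solves the
Cauchy problem \eqref{eq:g} in the connected set $O_s$. By unique continuation
these functions agree for different $s$ on their common domain. They define $g$,
which is smooth by elliptic regularity. Formula \eqref{eq:flux} and unique
continuation give, more generally,
\begin{equation}\label{eq:outer}
G\phi=\langle\phi,p\rangle\,g\ \ {\rm in}\ O_s,
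\qquad{\rm if}\ \ \phi\in\caV\ \ {\rm vanishes\ on}\ O_s .
\end{equation}

We next compute $v_s$ in $D_s$. Put
$$
C(s)\ :=\ \int_{O_s}p\,g\,c^{-2}\,dx .
$$
For $\phi$ as in \eqref{eq:outer} the symmetry of $G$ gives
$$
\big\langle G(\one_{O_s}p),\phi\big\rangle
\ =\ \big\langle\one_{O_s}p,G\phi\big\rangle\ =\ C(s)\,\langle p,\phi\rangle .
$$
Lemma \ref{lem:cut} allows the choice
$\phi=\one_{D_s}\big(G(\one_{O_s}p)-C(s)p\big)$, and the identity then reads
$\|\phi\|^2=0$. Thus $G(\one_{O_s}p)=C(s)p$ in $D_s$. With
$v:=Gp\in C^\infty(\overline B)$ we have found
$$
v_s=A(s)\,g\ \ {\rm in}\ O_s,\qquad\quad v_s=v-C(s)\,p\ \ {\rm in}\ D_s .
$$
Since $v_s$ is $C^1$, the two expressions match to first order, that is,
\begin{equation}\label{eq:match}
v=A(s)g+C(s)p,\qquad\nabla v=A(s)\nabla g+C(s)\nabla p
\qquad{\rm on}\ \ \overline{O_s}\cap\overline{D_s}.
\end{equation}

Now let $\tau(x)=\tau(y)=s_0<T$. Since $g=0$ on $\partial B$ we may assume
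$s_0>0$. Let $\gamma_1,\gamma_2$ be shortest geodesics from $\partial B$ to $x$ and
to $y$. For $0<s<s_0$ the point $\gamma_j(s)$ lies in
$\overline{O_s}\cap\overline{D_s}$. The functions $A$ and $C$ are absolutely
continuous on $[0,s_0]$, because preimages of null sets under $\tau$ are null.
Let $s$ be a point at which both are differentiable. Differentiate the first
identity in \eqref{eq:match} along $\gamma_j$ and use the second to find
$$
A'(s)\,g(\gamma_j(s))+C'(s)\,p(\gamma_j(s))\ =\ 0,\qquad j=1,2 .
$$
If $A'(s)\ne0$ the determinant of this system vanishes, so
$$
g(\gamma_1(s))\,p(\gamma_2(s))\ =\ p(\gamma_1(s))\,g(\gamma_2(s)).
$$
Such $s$ are dense in $(0,s_0)$, as $A$ is absolutely continuous and strictly
decreasing. Letting $s\to s_0$ yields \eqref{eq:ratio}.
\end{proof}

\section{No common eigenfunctions in asymmetric media.}

In a radial medium every spherical harmonic is an eigenfunction of all the
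operators $N(z)$. For media of either type a single common eigenfunction forces
the symmetry.

\begin{theorem}\label{thm:sym}
Suppose that the medium is of speed type or of potential type and that
\eqref{eq:eig} holds. Then $Y$ is a spherical harmonic and the medium is radial.
Two media of the same type which satisfy \eqref{eq:eig} with the same $B$, $Y$
and $m$ are equal.
\end{theorem}

\begin{proof}
Choose $R_0<R$ so that $c=1$ for $r\ge R_0$, taking $R_0=0$ for potential type.
For $R_0<r<R$ the sphere of radius $r$ is the level set $\{\tau=R-r\}$, and
$R-r<T$.

The function $p$ does not vanish identically on such a sphere. Otherwise it would
be a Dirichlet eigenfunction of $L$ in a smaller ball with eigenvalue
$z_0<\lambda_1$, contradicting the domain monotonicity of the lowest eigenvalue.
So \eqref{eq:ratio} gives
$$
g\ =\ \Gamma(r)\,p,\qquad R_0<r\le R .
$$
The function $\Gamma$ is smooth, being the quotient of the integrals of $gp$ and
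$p^2$ over the sphere. By \eqref{eq:g}, $\Gamma(R)=0$ and $\Gamma'(R)=-1$. Since $p$
and $g$ solve the same equation,
$$
\dive\big(p^2\,\nabla\Gamma\big)\ =\ p\,\Delta g-g\,\Delta p\ =\ 0 .
$$
Integrate along a radius to find
$$
r^{n-1}\,\Gamma'(r)\,p(r\omega)^2\ =\ -R^{n-1}\,Y(\omega)^2 .
$$
Hence $\Gamma'<0$, and continuity along each radius gives
\begin{equation}\label{eq:sep}
p(r\omega)\ =\ k(r)\,Y(\omega),\qquad R_0<r\le R,
\end{equation}
with $k$ smooth and positive. Near $\partial B$ one has $-\Delta p=z_0p$.
Separating variables shows that $Y$ is a spherical harmonic. Denote its degree
by $\ell$.

\smallskip
{\it Potential type.} Here \eqref{eq:sep} holds for $0<r\le R$. On the dense set
where $Y\neq0$,
\begin{equation}\label{eq:q}
q-z_0\ =\ \frac{\Delta p}{p}\ =\ \frac{k''}{k}+\frac{n-1}{r}\,\frac{k'}{k}
-\frac{\ell(\ell+n-2)}{r^2}.
\end{equation}
So $q$ is radial. Moreover $-A'(R-r)=(r/R)^{n-1}k(r)^2$. Given two such media,
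use a common $z_0$. By Lemma \ref{lem:cut} they have the same $A$, hence the same
$k$, hence by \eqref{eq:q} the same $q$.

\smallskip
{\it Speed type.} Here $\lambda_1>0$ and we take $z_0=0$. Then $p$ and $g$ are
harmonic, whatever $c$ may be, so $p=(r/R)^\ell\,Y$. Define
\begin{equation}\label{eq:Gamma}
\Gamma(r)\ :=\ \int_r^R(R/\rho)^{2\ell+n-1}\,d\rho,\qquad 0<r\le R .
\end{equation}
The function $\Gamma p$ is harmonic in $B\setminus0$ and has the Cauchy data
\eqref{eq:g}. Therefore $g=\Gamma p$ throughout the connected set
$O_T\setminus0$. Since $\Gamma$ is strictly decreasing, \eqref{eq:ratio} implies
that for $x,y\ne0$,
\begin{equation}\label{eq:same}
\tau(x)=\tau(y)<T\quad{\rm and}\quad p(x)p(y)\ne0
\qquad\Longrightarrow\qquad|x|=|y| .
\end{equation}

Fix $0<r<R$ and let $E$ be a connected component of $\{|x|=r,\ p(x)\ne0\}$. If
$\tau$ were not constant on $E$, then $\tau(E)$ would contain an open interval
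$I\subset(0,T)$. By \eqref{eq:same} the nonempty open set
$\{y\ne0:\ p(y)\ne0,\ \tau(y)\in I\}$ would lie on the sphere $|y|=r$, which is
impossible. A spherical harmonic has finitely many nodal domains and their union
is dense. So the continuous function $\tau$ takes only finitely many values on
the connected sphere $|x|=r$, and is constant there. Thus $\tau$ is radial. Since
$c=1/|\nabla\tau|$ almost everywhere, $c$ is radial as well.

It remains to recover $c$. For $0\le s<T$ let $r(s)$ be the radius of the sphere
$\{\tau=s\}$, so that $r'(s)=-c(r(s))$. From \eqref{eq:A} and \eqref{eq:Gamma}
compute
$$
A'(s)\ =\ -\,\frac{(r(s)/R)^{2\ell+n-1}}{c(r(s))},
\qquad\quad
\frac{d}{ds}\,\Gamma(r(s))\ =\ -\,\frac1{A'(s)} .
$$
As $\Gamma(r(0))=0$, the function $A$ determines $r(s)$ for $0\le s<T$, and $T$ is
the first zero of $A$. So $A$ determines $c$, and Lemma \ref{lem:cut} finishes
the proof.
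\end{proof}

\section{Recovery of the medium and the source.}

To pass from one wave to \eqref{eq:eig} we use the standing waves of which it is
composed. The operator $L$ is selfadjoint and bounded below on
$L^2(\R^n,c^{-2}dx)$, and its spectrum meets $(-\infty,0]$ in a finite set. We
need the limiting absorption principle for compactly supported perturbations of
the Laplacian (see \cite{V}). It asserts that for $f\in C_0^\infty(\R^n)$ the
limits $(L-z\mp i0)^{-1}f$ exist in $L^2_{\rm loc}$, locally uniformly in $z>0$.
Their difference
$$
\Phi_z\ :=\ (L-z-i0)^{-1}f-(L-z+i0)^{-1}f
$$
is a smooth solution of $(L-z)\Phi_z=0$ on $\R^n$.

\begin{lemma}\label{lem:standing}
Let $u$ solve \eqref{eq:wave} with $f\in C_0^\infty(\R^n)$, and let $R_1>0$.

{\rm (i)} If $f\ne0$, then for uncountably many $z>0$ the function $\Phi_z$
vanishes on no open set.

{\rm (ii)} The restriction of $\Phi_z$ to $\{r>R_1\}$ is determined by the
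restriction of $u$ to $\R\times\{r>R_1\}$, independently of the medium, and it is
zero if the latter is zero. If \eqref{eq:pure} holds, it has the form
$F_z(r)Y(\omega)$.
\end{lemma}

\begin{proof}
Suppose that $\Phi_z=0$ for all but countably many $z>0$. By Stone's formula the
spectral projection of $f$ onto $(0,\infty)$ vanishes. Hence
$(L-z_1)\cdots(L-z_M)f=0$ for finitely many real $z_j$. By unique continuation
each factor is injective on $C_0^\infty(\R^n)$, so $f=0$. Since a nonzero $\Phi_z$
vanishes on no open set, this proves (i).

For large $\sigma>0$,
$$
\int_0^\infty e^{-\sigma t}\,u(t,\cdot)\,dt\ =\ \sigma\,(L+\sigma^2)^{-1}f .
$$
Restrict to $\{r>R_1\}$, continue analytically in $z=-\sigma^2$ to the upper and
lower half planes, and take boundary values. This recovers $\Phi_z$ from $u$ by
linear operations. Each of them preserves the closed subspace of functions of the
form $F(r)Y(\omega)$, which proves (ii).
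\end{proof}

\begin{theorem}[Symmetry and joint uniqueness]\label{thm:main}
Consider two media, both of speed type or both of potential type, and the waves
$u_1,u_2$ in them with sources $f_1,f_2$. Suppose that $f_1\ne0$ and that $u_1$
is a pure multipole. Then the first medium is radial. If in addition $u_1=u_2$
for all $t$ outside some ball, then the two media are equal and $f_1=f_2$.
\end{theorem}

\begin{proof}
First reduce to smooth sources. Let $u$ solve \eqref{eq:wave} and let
$\chi\in C_0^\infty(\R)$ be real and even. Since $u$ is even in $t$, its
convolution in time with $\chi$ solves \eqref{eq:wave} with the compactly
supported source $f^\chi:=\int\chi(t)u(t)\,dt$. The distributions
$$
L^jf^\chi\ =\ (-1)^j\int\chi^{(2j)}(t)\,u(t)\,dt,\qquad j\ge0,
$$
all lie in one Sobolev space, so $f^\chi$ is smooth. Convolution preserves
\eqref{eq:pure} and the equality of the exterior waves, and $f^\chi\to f$ along
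an approximate identity. It therefore suffices to treat
$f_1,f_2\in C_0^\infty(\R^n)$.

Increase $R_1$ so that the hypotheses hold in $\{r>R_1\}$ and both media are
homogeneous there. Take $R>R_1$, $B=\{r<R\}$, and normalize $Y$ as in
\eqref{eq:eig}. By Lemma \ref{lem:standing} there is an uncountable set of $z>0$,
disjoint from the Dirichlet spectra of both media in $B$, for which the standing
wave $\Phi^1_z$ of the first medium is nonzero in $B$ and equals
$F_z(r)Y(\omega)$ near $\partial B$. As $z$ is not a Dirichlet eigenvalue,
$F_z(R)\ne0$. Therefore
\begin{equation}\label{eq:N1}
N_1(z)Y\ =\ \frac{F_z'(R)}{F_z(R)}\ Y .
\end{equation}
The component of $N_1(z)Y$ orthogonal to $Y$ is holomorphic off the Dirichlet
spectrum and has uncountably many zeros, so it vanishes identically. Thus
\eqref{eq:eig} holds, and the first medium is radial by Theorem \ref{thm:sym}.

If $u_1=u_2$ for $r>R_1$, then $\Phi_z^2=\Phi_z^1$ there. So \eqref{eq:N1} holds
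for $N_2(z)$ with the same right hand side. By analyticity both media satisfy
\eqref{eq:eig} with the same $m$, and by Theorem \ref{thm:sym} they are equal.
Finally, $u_1-u_2$ is now a wave in a single medium and vanishes for $r>R_1$.
Lemma \ref{lem:standing} shows that its source $f_1-f_2$ is zero.
\end{proof}

\begin{corollary}[Thermoacoustic tomography]\label{cor:tat}
Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. For $j=1,2$ let
$c_j$ be a smooth positive speed equal to $1$ outside $\Omega$, let
$f_j\in H^1_0(\Omega)$, and let $u_j$ solve \eqref{eq:wave} with $q=0$. Suppose that
$c_1$ is radial and that $f_1=F(|x|)Y(x/|x|)\ne0$ with $Y$ a real spherical
harmonic. If
$$
u_1=u_2\qquad{\rm on}\quad(0,\infty)\times\partial\Omega,
$$
then $c_1=c_2$ and $f_1=f_2$.
\end{corollary}

\begin{proof}
Outside $\Omega$ the difference $u_1-u_2$ is a finite energy solution of the free
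wave equation with zero Cauchy and Dirichlet data. It vanishes there for $t>0$,
and by evenness for all $t$. By separation of variables $u_1$ is a pure
multipole, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The choice $c_1\equiv1$ with $Y$ constant answers the question in the
Introduction: no other smooth speed can imitate a free spherical wave. Theorem
\ref{thm:main} also covers the point source problem, since for $t>0$ the time
derivative of the causal solution of $(\partial_t^2-\Delta+q)w=\delta(t,x)$ solves
\eqref{eq:wave} with $f=\delta$. If $w$ is spherically symmetric outside a ball
for all time, then $q$ is radial and no other smooth real potential of compact
support has the same response.
\end{remark}

\section{An invisible asymmetric medium.}

Theorem \ref{thm:ratio} holds for every medium. The restriction to one type
entered only in Section 3, where it made either $\tau$ or the pair $p,g$
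explicit. The restriction cannot be removed. The example below uses the
classical progressing wave ansatz (see Friedlander \cite{F}), with the
coefficients chosen after the phase.

\begin{theorem}\label{thm:example}
For every $n\ge2$ there is a medium $(c,q)$, with $c$ not radial, such that each
free wave with a radial source in $C_0^\infty(\R^n)$ coincides outside a fixed
ball with a solution of \eqref{eq:wave} whose source is in $C_0^\infty(\R^n)$.
\end{theorem}

\begin{proof}
Write $x=e^\sigma\omega$. Choose an odd $\eta\in C_0^\infty(\R)$ with $|\eta'|<1$ and
$\eta'(0)\ne0$, and define
$$
\beta(\sigma,\omega):=\eta(\sigma)\,\omega_1,\qquad
\varrho(x):=e^{\sigma+\beta(\sigma,\omega)},\qquad c:=1/|\nabla\varrho| .
$$
Then $\partial_r\varrho>0$, and $\varrho=r$ near $0$ and near infinity. So $c$ is
smooth and equals $1$ in those regions. On the unit sphere
$1/c=1+\eta'(0)\,\omega_1$, so $c$ is not radial.

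The gradient lines of $\varrho$ are the graphs $\omega=\omega(\sigma)$ of the
solutions of
$$
\frac{d\omega}{d\sigma}\ =\ \frac{\nabla_\omega\beta}{1+\partial_\sigma\beta}.
$$
The right hand side is odd in $\sigma$, so $\omega(-\sigma)=\omega(\sigma)$. Define
a smooth $a>0$ on $\R^n\setminus0$ by the transport equation
\begin{equation}\label{eq:transport}
\dive\big(a^2\varrho^{1-n}\,\nabla\varrho\big)=0,\qquad a=1\ \ {\rm near\ infinity},
\end{equation}
which is a linear ordinary differential equation for $a^2$ along these lines.

Let $\sigma$ be large and let $E\subset\Sph$ be a spherical cap. The tube of
gradient lines through $e^\sigma E$ meets the sphere $r=e^{-\sigma}$ in
$e^{-\sigma}E$. The fluxes through the two ends agree, so
$$
\int_Ea^2(e^{-\sigma}\omega)\,d\omega\ =\ \int_Ed\omega .
$$
Hence $a=1$ near the origin as well, and $q:=\Delta a/a$ belongs to
$C_0^\infty(\R^n)$.

Let $W(t,r)$ be a free wave with a radial source in $C_0^\infty(\R^n)$, and put
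$u:=a(x)\,W(t,\varrho(x))$. Using \eqref{eq:transport}, compute
$$
(\Delta-q)u\ =\ a^{-1}\,\dive\big(a^2\,\partial_\varrho W\,\nabla\varrho\big)
\ =\ a\,|\nabla\varrho|^2\,\varrho^{1-n}\,
\partial_\varrho\big(\varrho^{n-1}\partial_\varrho W\big)
\ =\ c^{-2}\,\partial_t^2u .
$$
So $u$ solves \eqref{eq:wave} with the source
$a\,W(0,\varrho)\in C_0^\infty(\R^n)$, and $u=W$ outside a ball which depends only
on $\eta$.
\end{proof}

\end{document}
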